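# Provable unsupervised classification of two-dimensional vortex configurations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the neutral point vortex gas in a disk at negative temperature, in the limit of many vortices. We prove that its condensation transition lies exactly at $\beta=(j_{1,1}^2/16)\,\beta_{\rm EBC}\approx0.9176\,\beta_{\rm EBC}$, where $j_{1,1}$ is the first positive zero of the Bessel function $J_1$. Two-means clustering of a single image feature separates the two phases with probability tending to one, without labels or knowledge of the Hamiltonian. No classifier can reliably separate two temperatures inside the disordered phase. These results follow from a sharp two-species Moser–Trudinger inequality, which excludes a first-order onset in the disk and in a wider class of traps.

## I. INTRODUCTION

Statistical mechanics assigns a distribution of microstates to each macrostate. An experiment poses the inverse problem, since it delivers microstates whose phase must be inferred. Onsager's point vortex model [1] is a natural setting for this problem, and its negative temperature states have been imaged in Bose–Einstein condensates [2,3].

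Cluster and dipole counts can serve as calibrated vortex thermometers [4]. Sharma and Simula [5] dispensed with calibration by applying a self-organising map to Monte Carlo images. For 40 vortices of both signs in a disk they obtained four classes, with boundaries assigned to pair collapse, to $\beta=0$, and to the supercondensation point $\beta_{\rm EBC}$. Their evidence is numerical. It leaves open which boundaries remain sharp for many vortices, and where they lie.

The main obstacle is thermodynamic. In Joyce–Montgomery mean-field theory [6], the uniform state becomes linearly unstable at an eigenvalue of the domain [7,8]. For the disk, Yu *et al.* [9] found this point and analysed the bifurcation; axisymmetric states were studied in Ref. [10]. A local analysis cannot exclude an earlier jump to a distant state of lower free energy, and we know of no proof excluding it in the disk.

Related rigorous results concern other geometries. On the torus, Grotto [11] bounded the neutral partition function at small negative $\beta$, and noted that only an upper estimate of the global threshold was available. Delgadino, Gvalani and Rosenzweig [12] obtained a bound for one species on the torus up to the global threshold. Mun and Rosenzweig [13] identified the global and linear thresholds for several models on the circle by means of a sharp functional inequality.

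Here we prove that the two thresholds coincide for the neutral gas in the disk, and deduce what can be learned from its snapshots. Section II defines the model and the classifier. Section III treats the mean-field problem, then the $N$-vortex system, and finally the classification. Section IV summarises the results and their limitations.

## II. THEORY

### A. Point vortex thermodynamics

Place $N=2n$ vortices at points $z_i$ of the unit disk, with signs $\sigma_i=\pm1$ and $n$ vortices of each sign. The Hamiltonian of Ref. [5] is

$$H=\alpha k_B\Big[\sum_i\ln(1-|z_i|^2)+\sum_{i\ne j}\sigma_i\sigma_j\,g(z_i,z_j)\Big],\qquad g(z,w)=\ln\Big|\frac{1-z\bar w}{z-w}\Big|\ge0,$$

and $\beta_{\rm EBC}=-4/(N\alpha k_B)$. Set $\theta=\beta/\beta_{\rm EBC}\in[0,1)$ and $\mathcal H=-\beta_{\rm EBC}H$. With $\mu$ the normalised area measure, the canonical ensemble is

$$dP_\theta=Z(\theta)^{-1}e^{\theta\mathcal H}\,d\mu^{\otimes N}.$$

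We write $E_\theta$ for its expectation and KL for relative entropy.

### B. Vortex fluid phase transitions

Let $\Omega$ be a smooth bounded planar domain, scaled to area $\pi$. For a stream function $\psi\in H_0^1(\Omega)$ define

$$K(\psi)=\ln\int e^{\psi}d\mu+\ln\int e^{-\psi}d\mu,\qquad Q(\psi)=\int|\nabla\psi|^2d\mu .$$

The Joyce–Montgomery functional is $F_b=Q/b-K$, with $b=16\theta$. The two vortex densities are proportional to $e^{\pm\psi}$, so $\psi=0$ is the uniform state. This state becomes linearly unstable at

$$b_\Omega=\inf_{\psi\neq0}\;Q(\psi)/\mathrm{Var}_\mu(\psi).$$

The corresponding eigenvalue problem is $-\nabla^2\psi=b(\psi-\int\psi\,d\mu)$. In the disk, angular order $m\ge1$ requires $J_m(\sqrt b)=0$, and radial modes require $J_1(\sqrt b)=0$. Hence $b_{\rm disk}=j_{1,1}^2=14.68\ldots$, and we put

$$\theta_c=j_{1,1}^2/16 .$$

For an ellipse of aspect ratio $\kappa$, stretch the trial function $J_1(j_{1,1}r)\cos\vartheta$ along $x$. Its $x$-derivative carries three quarters of its energy, so $b_\Omega\le j_{1,1}^2(3/\kappa+\kappa)/4$. Thus $b_\Omega<14.7$ for all $1\le\kappa\le3$.

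### C. Machine learning classification of vortex configurations

Fix a Gaussian blur $\chi$ of any width. From each snapshot extract the contrast of the blurred signed image,

$$Y=\|\chi*\omega\|_{L^2(\mathbb R^2)},\qquad \omega=\frac1n\sum_i\sigma_i\delta_{z_i}.$$

The classifier divides the snapshots into the two groups that minimise the within-group sum of squared deviations of $\ln Y$. This is two-means clustering in one dimension.

## III. RESULTS

### A. Mean-field vortex system

**Theorem 1.** *Let $b_0=\min(b_\Omega,14.7)$. Every nonzero $\psi\in H_0^1(\Omega)$ satisfies*

$$K(\psi)<Q(\psi)/b_0. \tag{1}$$

*If $b_\Omega\le14.7$, the constant is sharp. The uniform state is then the unique minimiser of $F_b$ exactly when $b\le b_\Omega$, and all minimisers tend to it in $H_0^1$ as $b\downarrow b_\Omega$. This covers the disk and all ellipses of aspect ratio at most 3.*

At a first-order transition, a nonuniform state would have the same free energy as the uniform one. The next statement excludes this.

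**Proposition.** *If $0<b\le14.7$, every nonzero critical point of $F_b$ has $F_b<0$.*

Our starting point is the level-set method of Bol, Payne–Rayner and Bandle [14]. The additional work is to control the imbalance between the two signs of vorticity. All decimals below are evaluations of elementary expressions, rounded in the safe direction.

#### 1. Level sets

Add a constant to the critical point to obtain $u$ with $\int\sinh u\,d\mu=0$. Put $\lambda=b/\int\cosh u\,d\mu$ and $ds=\lambda\,d\mu$. Then $u$ is constant on $\partial\Omega$, and

$$-\nabla^2u=\lambda\sinh u,\qquad \int ds=\lambda,\qquad\int\cosh u\,ds=b,\qquad K=2\ln(b/\lambda).$$

Write $\gamma=b-\lambda>0$ and $L=\lambda/2$. The function $u$ is analytic and nonconstant, so its level sets have zero area. After changing its sign if necessary, its median is $-t\le0$.

Call $v=u$ on $\{u>-t\}$ the *upper half*, and $v=-u$ on $\{-u>t\}$ the *lower half*. For a level $\tau$ in either half, define

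$$s=\int_{v>\tau}ds,\qquad \phi=\int_{v>\tau}\sinh v\,ds,\qquad G=\int_{v>\tau}(\cosh v-1)\,ds,$$

$$\nu=s+\frac G2=\int_{v>\tau}\cosh^2\frac v2\,ds,\qquad \Gamma=G-s(\cosh\tau-1)=\int_\tau^\infty s(\tau')\sinh\tau'\,d\tau'.$$

At the median both halves have $s=L$ and the same flux $\phi=\phi_m$. Denote their values of $G$ there by $G_+$ (upper) and $G_-$ (lower). Then $G_++G_-=\gamma$. Put $\delta=|G_+-G_-|$.

For almost every $\tau$, the curve $\{v=\tau\}$ is the entire boundary of $\{v>\tau\}$ or of $\{v<\tau\}$. Both sets have area at least $\pi s/\lambda$, so the squared length of the curve is at least $4\pi^2s/\lambda$. The integral of $|\nabla v|$ along it is $\pi\phi$. The coarea formula and Cauchy–Schwarz therefore give, as positive measures on the levels,

$$ds=\frac{4s}{\phi}\,d\tau+de,\qquad de\ge0. \tag{2}$$

Let $T=\tanh(\tau/2)$, and let $\sum$ denote the sum over the two halves. We have $Q=\sum\int\phi\,d\tau$, while $\sum\int(1-T^2)\phi\,d\tau=2\gamma$ by Fubini's theorem. Hence

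$$bF_b=D-\int_0^\gamma\frac{2x\,dx}{b-x},\qquad D=\sum\int T^2\phi\,d\tau. \tag{3}$$

Cauchy–Schwarz, and integration of (2) against $\phi\sinh\tau$, give respectively

$$\phi^2\le2G\nu,\qquad\qquad \Gamma\le\phi^2/8\quad(\tau\ge0). \tag{4}$$

Thus $0\le\Gamma\le G\nu/4$ for $\tau\ge0$. These two bounds persist for $-t\le\tau<0$. As $\tau$ decreases there, $\Gamma$ decreases and $G\nu$ increases. Moreover $\Gamma(-t)\ge0$, because the lower half gives $\phi_m\ge L\sinh t$, and (4) then gives $G_++L\ge(L^2+\phi_m^2)^{1/2}\ge L\cosh t$.

Since $s\cosh^2(\tau/2)=\nu-\Gamma/2$, throughout both halves

$$\nu(1-G/8)\le s\cosh^2(\tau/2)\le\nu. \tag{5}$$

#### 2. Area of the positive region

Let $S,\phi_0,\gamma_0$ be the values of $s,\phi,G$ at $\tau=0$ in the upper half. By (2) and Cauchy–Schwarz, with all integrals over $\tau>0$,

$$\frac{S^2}{8}\ge\int\frac{s^2}{\phi}\,d\tau\ge\frac{(\int se^{-\tau}d\tau)^2}{\int\phi e^{-2\tau}d\tau}.$$

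The numerator equals $(\phi_0-\gamma_0)^2$. The denominator is the integral of the concave function $2T/(1+T)^2$ against $\sinh\tau\,ds$. This measure has mass $\phi_0$, and $T$ has mean $\gamma_0/\phi_0$ under it. Jensen's inequality bounds the denominator by $2\gamma_0\phi_0^2/(\phi_0+\gamma_0)^2$. Using $\phi_0^2\ge8\gamma_0$, we obtain

$$S\ge\frac{2}{\sqrt{\gamma_0}}\Big(\phi_0-\frac{\gamma_0^2}{\phi_0}\Big)\ge\sqrt{32}\,\Big(1-\frac{\gamma_0}8\Big). \tag{6}$$

Put $S'=\lambda-S$. Cauchy–Schwarz on $\{u<0\}$ gives $S'^2+\phi_0^2\le(b-S-\gamma_0)^2$. Insert $b\le14.7$, $\phi_0^2\ge8\gamma_0$ and, from (6), $\gamma_0\ge8-\sqrt2S$. The result is

$$S'^2\le0.172S^2+16.87S-19.11.$$

The right side is smaller than both $4S^2$ and $(1.6+1.4S)^2$, since each difference is a quadratic with negative discriminant. Therefore

$$S\le L\le\min(1.5S,\;0.8+1.2S,\;7.35).$$

This polygon in the $(S,L)$ plane has vertices $(0,0)$, $(8/3,4)$, $(131/24,7.35)$ and $(7.35,7.35)$. The following two functions are convex on it, so evaluation at the vertices yields

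$$L\ln(L/S)-L+S<0.296,\qquad L\ln^2(L/S)<0.66. \tag{7}$$

#### 3. Balance between the two halves

For $-t\le\tau\le0$ we have $\phi\le\phi_0$, so (2) gives $|\tau|\le(\phi_0/4)\ln(s/S)$. Since $L/S\le1.5$ and $\phi_0<b/2$, it follows that $t\le0.102\phi_0<0.75$.

On $[0,0.75]$ we have $\sinh x\le1.097x$ and $\cosh x-1\le1.048x^2/2$. From (4) and (7),

$$\phi_0-\phi_m\le1.097\,\frac{\phi_0}{4}\int_S^L\ln\frac sS\,ds\le0.082\,\phi_0,$$

$$G_+\le\frac{\phi_0^2}8+\frac t2(\phi_0-\phi_m)\le0.1292\,\phi_0^2,$$

$$G_-\le\frac{\phi_m^2}8+L(\cosh t-1)\le\frac{\phi_m^2}8+0.0217\,\phi_0^2.$$

Hence $6.5\,G_\pm\le\phi_m^2$. On the other hand, (4) gives $\phi_m^2\le G_{\min}(b-G_{\max})$, where $G_{\max}$ and $G_{\min}$ equal $(\gamma\pm\delta)/2$. Combining these,

$$\delta(42.4-\delta)\le\gamma(16.4-\gamma).$$

As $\delta\le\gamma<14.7$, this implies $\delta<1.7$ and $\delta\le0.387\gamma$. Substituting each bound back gives

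$$\delta\le\frac{\gamma(16.4-\gamma)}{40.7},\qquad\quad \delta\le0.387\,\gamma a,\quad a=1-\frac{\gamma}{19.3}. \tag{8}$$

In particular $\delta<16-\gamma$, so $G_\pm<8$.

#### 4. Energy bound

By (2),

$$D=\sum\int\frac{T^2\phi^2}{4s}\,ds-I,\qquad I=\sum\int\frac{T^2\phi^2}{4s}\,de .$$

Since $dG=2\sinh^2(\tau/2)\,ds$, equations (4) and (5) give

$$\frac{T^2\phi^2}{4s}\,ds=\frac{\phi^2\,dG}{8s\cosh^2(\tau/2)}\le\frac{2G\,dG}{8-G}.$$

Thus $D\le\Psi(G_+)+\Psi(G_-)-I$, where $\Psi(x)=-16\ln(1-x/8)-2x$.

An imbalance between the halves forces $I$ to be positive. On each half, (2) gives

$$\int\phi\sinh\tau\,de=\tfrac12\phi_m^2-4G_\pm+4L(\cosh t-1).$$

Subtracting the two identities shows that $4\delta\le\int_{\mathcal R}\phi\,|\sinh\tau|\,de$. Here $\mathcal R$ consists of the levels with $u<0$ if $G_+\ge G_-$, and of those with $u>0$ otherwise. Cauchy–Schwarz, $de\le ds$ and (5) yield

$$\delta^2\le I\int_{\mathcal R}s\cosh^4\frac\tau2\,ds\le IV,\qquad V=\int_{\mathcal R}\nu\,d\nu .$$

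If $G_+\ge G_-$, then

$$V=\tfrac14(b-\gamma/2)^2+\tfrac1{16}\delta^2-\tfrac12(S+\gamma_0/2)^2.$$

Because $\gamma_0\le G_+\le0.694\gamma$, equation (6) gives $S+\gamma_0/2\ge5.656-0.144\gamma$. Hence $V\le38.03-2.86\gamma+0.062\gamma^2$. If $G_+<G_-$, then $V\le\frac12(L+G_+/2)^2\le(14.7-\gamma/2)^2/8$. In both cases

$$V\le38.1\,a\qquad\text{for }\gamma\le9. \tag{9}$$

#### 5. The remaining scalar inequality

Put $w=16-\gamma$. Then

$$\Psi(G_+)+\Psi(G_-)-2\Psi(\gamma/2)=-16\ln\Big(1-\frac{\delta^2}{w^2}\Big)\le\frac{16\delta^2}{w^2-\delta^2}.$$

Jensen's inequality for the probability measure $2x\,dx/\gamma^2$ gives

$$\int_0^\gamma\frac{2x\,dx}{b-x}-2\Psi(\gamma/2)\ge\int_0^\gamma\frac{2.6\,x\,dx}{(14.7-x)(16-x)}\ge\gamma^2\ell(\gamma),$$

where

$$\ell(\gamma)=\frac{1.3}{(14.7-2\gamma/3)(16-2\gamma/3)}$$

is increasing and convex. By (3), it remains to show

$$\delta^2\Big[\frac{16}{w^2-\delta^2}-\frac1V\Big]<\gamma^2\ell(\gamma). \tag{10}$$

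We may assume that the bracket is positive.

*Case $\gamma\le9$.* By (8) and (9), the left side of (10) is at most $\gamma^2B(\gamma)$, where

$$B=0.387^2\Big[\frac{16p^2}{1-0.387^2\gamma^2p^2}-\frac{a}{38.1}\Big],\qquad p=\frac aw=\frac{1+3.3/w}{19.3}.$$

The function $p$ is positive, increasing and convex, so $B$ is convex. Direct evaluation gives:

| $\gamma$ | 0 | 3 | 6 | 9 |
|---|---|---|---|---|
| $10^3B\le$ | 5.44 | 6.86 | 8.98 | 12.89 |
| $10^3\ell\ge$ | 5.52 | 7.31 | 10.12 | 14.94 |
| $10^3(\ell+3\ell')\ge$ | 6.96 | 9.50 | 13.70 | |

On each of the three intervals, take the tangent to $\ell$ at the left endpoint. The table shows that $B$ lies below this tangent at both endpoints. By convexity of $B$ and $\ell$, we get $B<\ell$ throughout.

*Case $9\le\gamma<14.7$.* Discard the term $1/V$ and use $\delta/w\le(\gamma/40.7)(1+0.4/w)$ from (8).

- For $\gamma\le12$ we have $\delta/w\le\gamma/37$. The left side of (10) is at most $0.0131\gamma^2<\ell(9)\gamma^2$.
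- For $\gamma\ge12$ we have $\delta/w\le\gamma/31.1$. The left side is at most $0.0214\gamma^2$, whereas $\ell(12)>0.0242$.

This proves the Proposition. ∎

#### 6. Proof of Theorem 1

The Moser–Trudinger inequality [15] gives $\ln\int e^\psi d\mu\le Q(\psi)/16+C$ on $H_0^1(\Omega)$. Applying it to the positive and negative parts of $\psi$ gives $K\le Q/16+2C$. It also implies that $K$ is weakly continuous and that $K=\mathrm{Var}_\mu\psi+O(Q^{3/2})$ near zero.

Suppose $\sup K/Q>1/b_0$. A maximising sequence is bounded because $b_0<16$, and stays away from zero because $b_0\le b_\Omega$. A weak limit therefore attains the supremum. Consequently any failure of (1), including equality, produces a nonzero minimiser of some $F_b$ with $b\le b_0$ and $F_b=0$. This contradicts the Proposition.

For $b>b_\Omega$, the expansion near zero gives $\inf F_b<0$. As $b\downarrow b_\Omega\le14.7$, minimisers exist and remain bounded. Every weak limit has $F_{b_\Omega}\le0$ and is therefore zero. Finally $Q\le bK\to0$, so the convergence is strong. ∎

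### B. Neutral vortex system

We return to $N$ vortices in the disk, making no mean-field approximation.

**Theorem 2.** *For $0\le\theta<\theta_c$, $\ln Z(\theta)$ stays bounded as $N\to\infty$. For $\theta_c<\theta<1$, $\liminf N^{-1}\ln Z(\theta)>0$.*

Steps 1 and 2 of the proof adapt the estimates of Ref. [16]. As in Ref. [12], we then split the interaction into a smooth and a singular part, but we control the latter by a different argument. Throughout, $n$ is large and $\theta\le\theta_1<1$. Constants $C$ may depend on $\theta_1$.

*Step 1: rough bounds.* Pair vortices with antivortices as $X_k=(x_k,y_k)$. Then

$$\mathcal H=\frac2n\Big[\sum_{k\ne l}h(X_k,X_l)+\sum_kh_0(X_k)\Big],$$

where

$$h(X,X')=g(x,x')+g(y,y')-g(x,y')-g(y,x'),$$
$$h_0(X)=\ln(1-|x|^2)+\ln(1-|y|^2)-2g(x,y)\le0 .$$

The kernel $h$ has mean zero in each argument, so Jensen's inequality gives $\ln Z\ge-C$. Dropping the negative terms and applying Hölder's inequality over $k$ gives

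$$Z\le\Big(\sup_x\int e^{2\theta g(x,\cdot)}d\mu\Big)^{2n}\le e^{Cn}.$$

Set $\mathcal K(\theta)=1+\max(0,\ln Z(\theta))$, so that $\mathcal K\le Cn$.

*Step 2: removing two pairs.* Let primes refer to the system without $X_1,X_2$, keeping the prefactor $2/n$. Then

$$\mathcal H=\mathcal H'+U(X_1)+U(X_2)+\frac{\zeta}{n},\qquad U(X)=\frac4n\sum_{l\ge3}h(X,X_l),$$

where $\zeta=4h(X_1,X_2)+2h_0(X_1)+2h_0(X_2)$. Jensen's inequality gives $e^{-C}\le Z'\le CZ$.

Suppose $\eta>0$, $\theta+\eta\le\theta_1$ and $r\ge1+1/\eta$, and put $r'=r/(r-1)$. Hölder's inequality and convexity of $\ln Z'$ give

$$E'_\theta|f|\le\frac{Z'(\theta r')^{1/r'}}{Z'(\theta)}\|f\|_{L^r(P_0)}\le\exp\Big[\frac{C\,\mathcal K(\theta+\eta)}{\eta(r-1)}\Big]\|f\|_{L^r(P_0)}. \tag{11}$$

Under $P_0$, the variables $h(X,X_l)$ are independent and centred, with $E_0e^{|h|/2}\le C$ uniformly in $X$. Therefore $E_0e^{n|U|/8}\le C^n$, and Bernstein's inequality gives $\|U\|_{L^q(P_0)}\le C(\sqrt{q/n}+q/n)$.

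Apply (11) twice. First take $r=n/32$ and a fixed $\eta$, enlarging $\theta_1$ slightly. Then take $r=1+\mathcal K(\theta+\eta)/\eta$. Uniformly in $X$, this yields

$$E'_\theta e^{4|U|}\le C,\qquad (E'_\theta U^4)^{1/2}\le\frac{C\,\mathcal K(\theta+\eta)}{n\eta^2}. \tag{12}$$

Under $P_\theta$, the pair $(X_1,X_2)$ has density

$$(Z'/Z)\,e^{\theta\zeta/n}\,E'_\theta\, e^{\theta U(X_1)+\theta U(X_2)}. \tag{13}$$

Since $\|e^{\theta\zeta/n}-1\|_2\le C/n$, this density is bounded in $L^2$.

*Step 3: the smooth part.* Let $f_j$ be the Dirichlet eigenfunctions of $-\nabla^2$, orthonormal in $L^2(\mu)$, with eigenvalues $\Lambda_j\ge cj$. With $\xi_j(X)=f_j(x)-f_j(y)$,

$$h(X,X')=2\sum_j\xi_j(X)\xi_j(X')/\Lambda_j .$$

Let $h_>$ be the part with $j>m$. Its operator norm is at most $C/m$, and $\|h_>\|_2\to0$ as $m\to\infty$. We have

$$\mathcal H\le\mathcal L+\frac2n\sum_{k\ne l}h_>(X_k,X_l),\qquad\mathcal L=4n\sum_{j\le m}\frac1{\Lambda_j}\Big(\int f_j\,d\omega\Big)^2. \tag{14}$$

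Take $\psi=\sum_{j\le m}(8\theta/n\Lambda_j)^{1/2}W_jf_j$, with independent standard Gaussians $W_j$. Gaussian linearisation and Theorem 1 give, for $\theta<\theta_c$,

$$E_0e^{\theta\mathcal L}=E_We^{nK(\psi)}\le E_We^{\theta|W|^2/(2\theta_c)}=(1-\theta/\theta_c)^{-m/2}.$$

Now assume $\theta_1<\theta_2<\theta_c$. The entropy inequality gives

$$\theta_2E_\theta\mathcal L\le{\rm KL}(P_\theta\|P_0)+Cm\le\theta E_\theta\mathcal H+Cm .$$

Together with (14), this yields $E_\theta\mathcal H\le Cm+Cn\,|E_\theta h_>(X_1,X_2)|$.

*Step 4: the singular part.* Compute $E_\theta h_>$ from (13). Replacing $e^{\theta\zeta/n}$ by 1 costs at most $C/n$. Since $h_>$ annihilates constants, (12) gives

$$|E_\theta h_>|\le\frac Cn+\frac Cm\,E'_\theta\|e^{\theta U}-1\|_2^2\le\frac Cn+\frac{C\,\mathcal K(\theta+\eta)}{mn\eta^2}.$$

Choose $m=\lceil\mathcal K(\theta+\eta)^{1/2}/\eta\rceil$. Convexity gives $\ln Z(\theta)\le\theta E_\theta\mathcal H$, and hence

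$$\mathcal K(\theta)\le C\,\mathcal K(\theta+\eta)^{1/2}/\eta .$$

For each $n$, the number $A=\sup_{\theta<\theta_1}(\theta_1-\theta)^2\mathcal K(\theta)$ is finite. Taking $\eta=(\theta_1-\theta)/2$ gives $A\le4C\sqrt A$. Thus $A$ is bounded independently of $n$, which proves the first assertion.

*Step 5: beyond the threshold.* Let $f\propto J_1(j_{1,1}r)\cos\vartheta$ have unit norm. In the Gibbs variational principle, take independent vortices and antivortices with densities $1\pm\varepsilon f$. This gives

$$\ln Z\ge n\big[(\theta/\theta_c-1)\varepsilon^2-O(\varepsilon^4)\big]-C.$$

A small fixed $\varepsilon$ proves the second assertion. ∎

### C. Classification of the configurations

**Theorem 3.**

*(a) Fix finitely many temperatures in $[0,1)\setminus\{\theta_c\}$, with at least one on each side of $\theta_c$. Draw a fixed number of snapshots at each. With probability tending to one as $N\to\infty$, the classifier of Sec. II C returns exactly the two groups $\theta<\theta_c$ and $\theta>\theta_c$.*

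*(b) If $\theta,\theta'\in[0,\theta_c)$, then every rule that decides between them from one snapshot has error probabilities summing to at least a positive constant independent of $N$. This includes supervised rules.*

*Proof.* We begin with (b). By Theorem 2 and convexity, $E_\theta\mathcal H=(\ln Z)'(\theta)$ is bounded for $\theta<\theta_c$. Hence so is

$${\rm KL}(P_\theta\|P_{\theta'})=(\theta-\theta')E_\theta\mathcal H+\ln Z(\theta')-\ln Z(\theta).$$

The Bretagnolle–Huber inequality [17] states that $P(\mathcal A)+P'(\mathcal A^c)\ge\frac12e^{-{\rm KL}(P\|P')}$ for every event $\mathcal A$. This proves (b).

For (a), we show that

$$\ln Y=\begin{cases}-\tfrac12\ln n+O_P(1),&\theta<\theta_c,\\ O_P(1),&\theta>\theta_c,\end{cases} \tag{15}$$

where $O_P(1)$ means bounded in probability.

Under $P_0$, the Hilbert-space central limit theorem shows that $\sqrt n\,Y$ converges in law to the norm of a nonzero Gaussian vector. That norm is almost surely positive. The entropy bound

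$$P_\theta(\mathcal A)\le\frac{{\rm KL}(P_\theta\|P_0)+\ln2}{\ln[1/P_0(\mathcal A)]}$$

transfers the first line of (15) to every $\theta<\theta_c$.

For $\theta>\theta_c$, Theorem 2 gives $P_\theta(\mathcal H\le2cn)\le e^{2\theta cn}/Z\to0$ for some $c>0$. By (13), (14) and Markov's inequality,

$$P_\theta(\mathcal L<cn)\le o(1)+C\|h_>\|_2 .$$

The last term is arbitrarily small for large fixed $m$.

The signed measures on the closed disk with total variation at most 2 form a weakly compact set. Both $\mathcal L/n$ and $Y$ are continuous on it. Also $Y$ vanishes only at $\omega=0$, since the Fourier transform of $\chi$ has no zeros. Hence $\mathcal L\ge cn$ forces $Y\ge c'(m)>0$. As $Y$ is bounded above, the second line of (15) follows.

By (15), the correct partition has within-group sum of squares $O_P(1)$. Every other partition has a group containing both phases, and its cost is at least of order $\ln^2n$ with probability tending to one. This proves (a). ∎

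## IV. CONCLUSIONS

We have shown that the uniform neutral vortex fluid in a disk remains the global equilibrium up to its linear instability, and that the mean-field transition there is continuous. The same holds in every smooth trap with $b_\Omega\le14.7$.

For many vortices at negative temperature, this sharpens the classification of Ref. [5] in three ways:

1. The condensation boundary lies exactly at $(j_{1,1}^2/16)\beta_{\rm EBC}$, about 8% before $\beta_{\rm EBC}$.
2. An unsupervised algorithm provably recovers that boundary.
3. No algorithm can draw a further sharp boundary between it and infinite temperature from single snapshots.

The results concern coreless vortices in the canonical ensemble as $N\to\infty$. They give no numerical error rate at $N=40$, and they do not treat positive temperatures or the polarised gas. The constant 14.7 was chosen to cover the disk. Whether it can be raised to the collapse value 16, which would settle all smooth planar traps, remains open.

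## References

[1] L. Onsager, Nuovo Cimento **6**, Suppl. 2, 279 (1949).

[2] G. Gauthier *et al.*, Science **364**, 1264 (2019).

[3] S. P. Johnstone *et al.*, Science **364**, 1267 (2019).

[4] A. J. Groszek *et al.*, Phys. Rev. Lett. **120**, 034504 (2018).

[5] R. Sharma and T. P. Simula, arXiv:2111.01981.

[6] G. Joyce and D. Montgomery, J. Plasma Phys. **10**, 107 (1973).

[7] T. Ricciardi, *A remark on the mean field equation for equilibrium vortices with arbitrary sign*, RIMS Kôkyûroku **1591** (2008).

[8] J. G. Esler and T. L. Ashbee, J. Fluid Mech. **779**, 275 (2015).

[9] X. Yu, T. P. Billam, J. Nian, M. T. Reeves and A. S. Bradley, Phys. Rev. A **94**, 023602 (2016).

[10] Y. Xiong, J. Chen and X. Yu, arXiv:2306.01409.

[11] F. Grotto, arXiv:2606.22656.

[12] M. G. Delgadino, R. Gvalani and M. Rosenzweig, arXiv:2611.14914.

[13] K. Mun and M. Rosenzweig, arXiv:2604.16288.

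[14] L. E. Payne and M. E. Rayner, Z. Angew. Math. Phys. **23**, 13 (1972); C. Bandle, *Isoperimetric Inequalities and Applications* (Pitman, 1980).

[15] J. Moser, Indiana Univ. Math. J. **20**, 1077 (1971).

[16] E. Caglioti, P.-L. Lions, C. Marchioro and M. Pulvirenti, Commun. Math. Phys. **143**, 501 (1992); M. K.-H. Kiessling, Commun. Pure Appl. Math. **46**, 27 (1993).

[17] J. Bretagnolle and C. Huber, Z. Wahrsch. Verw. Gebiete **47**, 119 (1979).
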